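\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cstar}{\C^\times}
\newcommand{\I}{\mathcal I}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Strict and Finite-Dimensional Bundle 2-Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevenson showed that a bundle $2$-gerbe is trivial exactly when its
four class vanishes. We keep his definition, in which all products
are smooth maps, and extend this to a classification of simplicial
bundle gerbes on any Lie groupoid. For a proper groupoid we then
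determine which classes have a finite-dimensional representative.
They are the classes which vanish on $\pi_4(BG_x)$ for every isotropy
group $G_x$, and each of them has a strictly associative
representative of the least possible dimension. In particular every
bundle $2$-gerbe on a finite-dimensional surjective submersion has
such a model on the same submersion. This includes the bundle
$2$-gerbe of the first Pontryagin class. By contrast, the string
$2$-group has no finite-dimensional model whose multiplication is a
smooth functor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The bundle gerbes of Murray \cite{Mur} describe classes in
$H^3(M;\Z)$ using nothing but manifolds and smooth maps. Stevenson
\cite{Ste}, building on \cite{CMW}, did the same one degree higher.
His bundle $2$-gerbe $(Q,Y,X,M)$ consists of a bundle gerbe
$(Q,Y,X^{[2]})$, a smooth product on $Y$ covered by a product on $Q$,
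and an associator. It has a four class in $H^4(M;\Z)$, and the final
result of \cite{Ste} is that this class is the only obstruction to
triviality. The main example realises the first Pontryagin class of a
principal $G$ bundle. It is pulled back from a simplicial bundle gerbe
on $G$ in which $Y$ is the infinite-dimensional space of paths.

Much of the later work allows the product to be a stable isomorphism
instead of a map. For this weaker notion the classification is known
\cite{BM,Joh,CJMSW}, and finite-dimensional representatives can be
made from \v{C}ech cocycles. More rigid objects have also been
studied, namely the bigerbes of Kottke and Melrose \cite{KM} and the
rigid bundle $2$-gerbes of Roberts and Vozzo \cite{RV}. Both use loop
groups to represent the Pontryagin class. The same choice between
honest products and finite dimensions appears for the string
$2$-group. Baez and Lauda \cite{BL} excluded smooth models whose
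manifold of objects is $G$ itself. The strict model of \cite{BCSS} is
infinite-dimensional, while in the finite-dimensional model of
Schommer-Pries \cite{SP} the multiplication is a bibundle. For tori,
Ganter \cite{Gan} found models which are both strict and
finite-dimensional. There are also theorems forcing certain
finite-dimensional bundle gerbes to be torsion \cite{MS,Rob}, but
these assume that $Y$ is a fibre bundle.

In this paper we determine when honest products and finite dimensions
can be had together. We work over a proper Lie groupoid
$\Gamma\rightrightarrows X$, which covers both $X^{[2]}$ and a compact
group $G$. We show that simplicial bundle gerbes on $\Gamma$, in the
original sense of \cite{Ste}, are classified by $H^4(B\Gamma,X;\Z)$,
and that the trivial ones are those whose class vanishes in
$H^4(B\Gamma;\Z)$. Our main result, Theorem~\ref{thm:main}, is that
\emph{a class has a finite-dimensional representative if and only if
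it vanishes on $\pi_4(BG_x)$ for every isotropy group $G_x$, and that
it then has a strictly associative representative in which
$Y\to\Gamma$ is a local diffeomorphism}. So the least possible
dimension of the fibres of $Y\to\Gamma$ is always zero or infinity.

The two basic cases fall on opposite sides of this criterion. The
groupoid $X^{[2]}$ has trivial isotropy, so every bundle $2$-gerbe has
a strict model with $\dim Y=\dim X^{[2]}$, without any change of $X$.
On a compact simple group, a class of non-zero level has no
finite-dimensional model at all, whatever $Y$ and the associator may
be. We also show that the theorem becomes false if properness is
dropped, or if the models are required to have smooth identities.

The paper is arranged as follows. Section~\ref{sec:review} recalls
the definitions, and Section~\ref{sec:cochains} translates bundle
gerbes into cochains. The classification is proved in
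Section~\ref{sec:class} and the criterion for triviality in
Section~\ref{sec:trivial}. Section~\ref{sec:gluing} contains three
gluing constructions, which are used in Section~\ref{sec:models} to
build strict models. In Section~\ref{sec:obstruction} we find the
obstruction and complete the proof of the main theorem.
Section~\ref{sec:pontryagin} treats the Pontryagin class and the
string $2$-group, and Section~\ref{sec:sharp} examines the hypotheses.

Several of the ideas used are borrowed. The group in which our four
class lies is the one used by Brylinski and McLaughlin \cite{BM} for
simplicial gerbes. Passing to words in order to remove an associator
goes back to Mac Lane \cite{Mac}, and the product in
Lemma~\ref{lem:objects} is that of a Rees matrix semigroup \cite{Ree}.
Writing paths as products of small elements is familiar from the
theory of local Lie groups; see \cite{FM}.

\section{Review of Simplicial Bundle Gerbes}
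\label{sec:review}

Let $p\colon Y\to N$ be a surjective submersion. A \emph{bundle gerbe}
$(Q,Y,N)$ is a $\cstar$ bundle $Q\to Y^{[2]}$ with an associative
product $Q_{(y_2,y_3)}\otimes Q_{(y_1,y_2)}\to Q_{(y_1,y_3)}$. Its
Dixmier--Douady class $DD(Q)\in H^3(N;\Z)$ satisfies $p^*DD(Q)=0$. A
\emph{morphism} $Q\to Q'$ is a smooth map $f\colon Y\to Y'$ over $N$
together with a bundle map $\hat f$ over $f^{[2]}$ which preserves
products. A \emph{transformation} $f_1\Rightarrow f_2$ is a section
$\theta$ of $(f_1,f_2)^{-1}Q'$ such that
$\theta(y_2)\hat f_1(u)=\hat f_2(u)\theta(y_1)$ for
$u\in Q_{(y_1,y_2)}$. We allow $Y$ to be a metrisable Fr\'echet
manifold, with components of different dimensions.

Lie groupoids $\Gamma\rightrightarrows X$ will be finite-dimensional,
Hausdorff and second countable. The product $\gamma\gamma'$ is defined
when $s(\gamma)=t(\gamma')$. We write $\Gamma_n$ for the manifold of
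composable strings of length $n$, with $\Gamma_0=X$, and $G_x$ for the
isotropy group at $x$. If $Y$ and $Y'$ map to $\Gamma$, then
$Y\circ Y'$ is the space of pairs with composable images.

\begin{definition}[\cite{Ste}]
\label{def:sbg}
A \emph{simplicial bundle gerbe} on $\Gamma$ consists of
\begin{enumerate}
\item a bundle gerbe $(Q,Y,\Gamma)$;
\item a smooth product $m\colon Y\circ Y\to Y$, written
$(y,y')\mapsto yy'$, which covers the product of $\Gamma$, and an
extension of it to a morphism
$\hat m\colon d_0^{-1}Q\otimes d_2^{-1}Q\to d_1^{-1}Q$ over $\Gamma_2$;
\item a transformation $a\colon(yy')y''\Rightarrow y(y'y'')$ over
$\Gamma_3$ which satisfies the pentagon identity over $\Gamma_4$.
\end{enumerate}
A \emph{bundle $2$-gerbe} $(Q,Y,X,M)$ is a simplicial bundle gerbe on
the groupoid $X^{[2]}$ of a surjective submersion $X\to M$.
\end{definition}

We call $Q$ \emph{finite-dimensional} if the components of $Y$ have
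bounded dimension, and \emph{\'etale} if $Y\to\Gamma$ is a local
diffeomorphism and $Y$ is second countable. We call $Q$ \emph{strict}
if $m$ is associative and $a$ is the identity, so that $\hat m$ is
associative too. Two simplicial bundle gerbes are \emph{equivalent} if
a third maps to both by morphisms which preserve $m$, $\hat m$ and $a$.

The groupoid $\Gamma$ is \emph{proper} if
$(s,t)\colon\Gamma\to X\times X$ is a proper map. Examples are
$X^{[2]}$, compact groups, orbifolds and proper actions. We use the
following facts.
\begin{enumerate}
\item[(P1)] If $\Gamma$ is proper, the complex
$C^\infty(\Gamma_\bullet)$ is exact in positive degrees, and the same
holds with coefficients in a representation \cite[Proposition 1]{Cra}.
\item[(P2)] If $\Gamma$ is proper, each $x$ is the centre of
arbitrarily small balls $S\subset X$, transverse to the orbits, such
that $\Gamma|_S\cong G_x\ltimes S$ for an orthogonal action of the
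compact group $G_x$. This is the theorem of Weinstein and Zung; see
\cite{CS}. The orbit space is Hausdorff and paracompact, and invariant
open covers have smooth invariant partitions of unity.
\item[(P3)] A Morita equivalence of Lie groupoids induces a weak
equivalence of classifying spaces \cite{Moe}.
\end{enumerate}
Everything below remains true with $U(1)$ and $\R$ in place of
$\cstar$ and $\C$.

\section{Bundle Gerbes and Cochains}
\label{sec:cochains}

For a manifold $N$, let $(\I^\bullet(N),d)$ be the sections of the
Godement resolution \cite{God} of the sheaf of smooth $\cstar$ valued
functions. We write these groups additively. The resolution is flabby,
and it has pullbacks along smooth maps which are strictly functorial
and commute with $d$. We denote pullbacks by writing arguments, as for
functions, and we usually omit $p^*$. The first lemma is an analogue
of the exact complex of forms in \cite{Mur}.

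\begin{lemma}
\label{lem:exact}
For a surjective submersion $Y\to N$ the sequence
$$
0\to\I^q(N)\to\I^q(Y)\xrightarrow{\partial}\I^q(Y^{[2]})
\xrightarrow{\partial}\cdots
$$
is exact, where $\partial$ is the alternating sum of the pullbacks.
\end{lemma}

\begin{proof}
This is the sequence of global sections of a complex of flabby sheaves
on $N$. A local section of $Y$ contracts the complex locally, so it is
exact as a complex of sheaves. An exact complex of flabby sheaves
which is bounded below has exact global sections.
\end{proof}

If $z\in\I^1(N)$ is closed, the local solutions $u\in\I^0$ of $du=z$
are the sections of a $\cstar$ bundle $L(z)$. This construction
commutes with pullbacks and takes sums to tensor products. Every
$\cstar$ bundle is isomorphic to some $L(z)$. The isomorphisms
$L(z)\to L(z')$ are the translations by elements $u\in\I^0(N)$ with
$du=z'-z$.

Suppose that $h\in\I^1(Y)$ and that $dh$ descends to $g\in\I^2(N)$.
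Then $Q(h)=L(\partial h)$, where $\partial h=h(y_2)-h(y_1)$, is a
bundle gerbe with addition as its product. Up to a sign convention its
Dixmier--Douady class is $[g]\in H^2(N;\cstar)=H^3(N;\Z)$.

\begin{lemma}
\label{lem:dictionary}
\begin{enumerate}
\item Every bundle gerbe $(Q,Y,N)$ is isomorphic, over the identity of
$Y$, to some $Q(h)$.
\item The morphisms $Q(h)\to Q(h')$ over $f\colon Y\to Y'$ are the
maps $u\mapsto u-\partial w$, where $w\in\I^0(Y)$ and $h-f^*h'-dw$
descends to $N$. The morphism determines $w$ modulo $\I^0(N)$.
\item The transformations $(f_1,w_1)\Rightarrow(f_2,w_2)$ are the
elements $\theta\in\I^0(Y)$ such that $d\theta=f_2^*h'-f_1^*h'$ and
$\theta+w_2-w_1$ descends to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Q=L(z)$. The product is addition followed by translation by
$-r$, for some $r\in\I^0(Y^{[3]})$ with $dr=\partial z$. Associativity
says that $\partial r=0$, so $r=\partial r'$ by Lemma~\ref{lem:exact}.
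After replacing $z$ by $z-dr'$ the product is addition and
$\partial z=0$. Hence $z=\partial h$, and $dh$ descends because
$\partial dh=dz=0$.

(2) A bundle map is a translation by an element of $\I^0(Y^{[2]})$. It
preserves products exactly when this element is $\partial$-closed,
that is, of the form $-\partial w$. The condition that it maps
$L(\partial h)$ to $L(\partial f^*h')$ is
$\partial(h-f^*h'-dw)=0$.

(3) The first condition says that $\theta$ is a section of the correct
bundle. The equation defining a transformation reads
$\partial(\theta+w_2-w_1)=0$.
\end{proof}

\section{The Four Class of a Simplicial Bundle Gerbe}
\label{sec:class}

Let $\delta\colon\I^q(\Gamma_n)\to\I^q(\Gamma_{n+1})$ be the
simplicial differential. Thus
$\delta\phi(\gamma)=\phi(s\gamma)-\phi(t\gamma)$ for $n=0$, and in the
next two degrees
\begin{align*}
\delta h(y,y')&=h(y')-h(yy')+h(y),\\
\delta v(y,y',y'')&=v(y',y'')-v(yy',y'')+v(y,y'y'')-v(y,y').
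\end{align*}
We use the same formulas on any $Y$ with a product, associative or
not. Let $C(\Gamma)$ be the total complex of the groups
$\I^q(\Gamma_n)$, with differential $D=\delta+(-1)^{n+1}d$, and let
$C(\Gamma,X)$ be the subcomplex with $n\geq1$. We denote their
cohomology by $H^*(\Gamma;\cstar)$ and $H^*(\Gamma,X;\cstar)$. The same
construction for the sheaf $\Z$ gives the cohomology of $B\Gamma$ and
of the pair $(B\Gamma,X)$. For the sheaf of smooth $\C$ valued
functions it gives the cohomology of smooth cochains. If $\Gamma$ is
proper, (P1) and the exponential sequence give
\begin{equation}
\label{eq:integral}
H^3(\Gamma,X;\cstar)=H^4(B\Gamma,X;\Z),\qquad
H^3(\Gamma;\cstar)=H^4(B\Gamma;\Z).
\end{equation}

A $3$-cocycle of $C(\Gamma,X)$ is a triple $\kappa=(g,\mu,\alpha)$ in
$\I^2(\Gamma_1)\oplus\I^1(\Gamma_2)\oplus\I^0(\Gamma_3)$ with
\begin{equation}
\label{eq:cocycle}
dg=0,\qquad d\mu=\delta g,\qquad d\alpha=-\delta\mu,\qquad
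\delta\alpha=0.
\end{equation}
In lower degrees we have $D(h,v)=(dh,\delta h-dv,\delta v)$ and
$Du=(du,\delta u)$.

\begin{proposition}
\label{prop:presentation}
Let $Y\to\Gamma$ be a surjective submersion with a product $m$
covering that of $\Gamma$. Let $\kappa$ be a cocycle, and suppose that
$h\in\I^1(Y)$ and $v\in\I^0(Y\circ Y)$ satisfy
\begin{equation}
\label{eq:hv}
dh=g,\qquad \delta h-dv=\mu.
\end{equation}
Then $Q(h)$, with $\hat m(u,u')=u+u'-\partial v$ and
$a=\alpha-\delta v$, is a simplicial bundle gerbe. It is strict if and
only if $m$ is associative and $D(h,v)=\kappa$. Up to isomorphism
every simplicial bundle gerbe $Q$ arises in this way, and the class
$c(Q)=[\kappa]\in H^3(\Gamma,X;\cstar)$ depends only on $Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}, the data $Q$ and $\hat m$ amount to $h$
and $v$ such that $dh$ and $\delta h-dv$ descend to cochains $g$ and
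$\mu$. The first two equations of \eqref{eq:cocycle} follow. The
morphisms belonging to $(yy')y''$ and $y(y'y'')$ are given by
$$
w_1=v(y,y')+v(yy',y''),\qquad w_2=v(y',y'')+v(y,y'y''),
$$
so that $w_2-w_1=\delta v$. Also \eqref{eq:hv} gives
$h(y(y'y''))-h((yy')y'')=-\delta\mu-d\delta v$. The transformations
between the two morphisms are therefore the elements
$a=\alpha-\delta v$ with $\alpha\in\I^0(\Gamma_3)$ and
$d\alpha=-\delta\mu$.

For a bracketing $\beta$ of four letters, let $w_\beta$ be the sum of
$v$ over the three products occurring in $\beta$. By the formulas for
$a$ and $\hat m$, the edge $\beta\to\beta'$ of the pentagon is
$w_\beta-w_{\beta'}$ plus the pullback of $\alpha$ by the
corresponding face map. The terms $w_\beta$ cancel around the
pentagon, so the pentagon identity is $\delta\alpha=0$. The statement
about strictness holds because the identity section of $Q(h)$ is $0$.

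By Lemma~\ref{lem:dictionary}(2), two pairs $(h,v)$ describing the same
$Q$ differ by $(dw+e,\delta w+r)$, where $w\in\I^0(Y)$ and $(e,r)$ is
a cochain on $\Gamma$. The isomorphism $u\mapsto u+\partial w$ changes
$a$ by $w(y(y'y''))-w((yy')y'')=-\delta\delta w$. Hence the two
cocycles differ by $D(e,r)$.
\end{proof}

We call $c(Q)$ the \emph{four class} of $Q$. Its first component $[g]$
is $DD(Q)$. If $\Gamma=X^{[2]}$, then
$H^3(\Gamma;\cstar)=H^3(M;\cstar)$ by Lemma~\ref{lem:exact}, and the
image of $c(Q)$ in this group is, up to sign, the class defined in
\cite[Section 7]{Ste}. To see this, pull back to the \v{C}ech groupoid
of a good cover of $M$. The trivialisations $P_{ij}$ chosen there
correspond to a solution of $de=g$, and the sections $\sigma_{ijk}$ to
a solution of $\delta e-dr=\mu$. The cocycle $g_{ijkl}$ is then the
only remaining component $\alpha-\delta r$ of $\kappa-D(e,r)$.

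\begin{theorem}
\label{thm:classification}
For any Lie groupoid $\Gamma$, two simplicial bundle gerbes on $\Gamma$
are equivalent if and only if they have the same four class. Every
element of $H^3(\Gamma,X;\cstar)$ is the four class of a strict
simplicial bundle gerbe in which each component of $Y$ has finite
dimension.
\end{theorem}

\begin{proof}
A pair $(h,v)$ pulls back along a morphism preserving $m$, $\hat m$
and $a$, with no change in $\kappa$. So equivalent objects have the
same class.

Conversely, let $(Y,h,v)$ and $(Y',h',v')$ have the same class. Adding
a cochain on $\Gamma$ to $(h',v')$ does not change $Q'$, so we may
suppose that the cocycles agree. Let $Y''$ be the total space of
$L(h'-h)$ over $Y\times_\Gamma Y'$. By \eqref{eq:hv} it has the product
$$
(y_1,y_1',u_1)(y_2,y_2',u_2)=
\bigl(y_1y_2,\;y_1'y_2',\;u_1+u_2+v(y_1,y_2)-v'(y_1',y_2')\bigr).
$$
The tautological section $u\in\I^0(Y'')$ satisfies $h'-h=du$ and
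$v'-v=\delta u$. As in the last proof, translation by $\partial u$
identifies the pullbacks of $Q$ and $Q'$ to $Y''$, together with
$\hat m$ and $a$. This is an equivalence.

Now let $\kappa$ be a cocycle. Let $B\to\Gamma$ be the disjoint union
of an open cover on which we can solve $dh=g$. Put
$Y=\coprod_{n\geq1}B^{\circ n}$, with concatenation as product. For
$b\in B$ define inductively
$$
h(by)=h(b)+h(y)-\mu(b,y),\quad v(b,y)=0,\quad
v(by,y')=v(y,y')-\alpha(b,y,y').
$$
The components of the cocycle $\kappa-D(h,v)$ on $Y$ vanish when their
first argument lies in $B$. The equations \eqref{eq:cocycle}, with
first argument $b$, then show that each component is unchanged when a
first argument $by$ is replaced by $y$. By induction on the length of
words, $\kappa=D(h,v)$.
\end{proof}

The components of this $Y$ generally have unbounded dimension. We
shall see that this is sometimes unavoidable.

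\section{Trivial Simplicial Bundle Gerbes}
\label{sec:trivial}

Following \cite[Section 11]{Ste}, a \emph{trivialisation} of $Q$
consists of a bundle gerbe $(L,Z,X)$, a morphism
$\eta\colon t^{-1}L\otimes Q\to s^{-1}L$, written $(z,y)\mapsto zy$,
and a transformation $\theta\colon z(yy')\Rightarrow(zy)y'$ such that
$\delta(\theta)=a$. The last condition is the pentagon identity for
$\theta^{-1}$ and $a$.

Form $\Gamma^+$ by adding to $\Gamma$ an object $*$ and an arrow
$e_x\colon x\to *$ for each $x\in X$, with
$e_{t(\gamma)}\gamma=e_{s(\gamma)}$. This is not a groupoid, but
Definition~\ref{def:sbg} and Proposition~\ref{prop:presentation} use
neither identities nor inverses. A trivialisation of $Q$ is precisely
an extension of $Q$ to a simplicial bundle gerbe on $\Gamma^+$. This
leads to the following extension of Stevenson's theorem, which is the
first assertion for $\Gamma=X^{[2]}$.

\begin{theorem}
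\label{thm:trivial}
A simplicial bundle gerbe $Q$ on a Lie groupoid $\Gamma$ is trivial if
and only if $c(Q)$ maps to zero in $H^3(\Gamma;\cstar)$. The
trivialisation can then be chosen with $Z$ locally diffeomorphic to
$Y$, and with $\theta$ the identity if $Q$ is strict.
\end{theorem}

\begin{proof}
We have $\Gamma^+_n=\Gamma_n\sqcup\Gamma_{n-1}$ for $n\geq1$. So a
relative $k$-cochain on $\Gamma^+$ is a pair
$(\phi,\psi)\in C^k(\Gamma,X)\oplus C^{k-1}(\Gamma)$, and
$D(\phi,\psi)=(D\phi,\phi-D\psi)$. Thus $\kappa$ extends to a cocycle
on $\Gamma^+$ if and only if it is exact in $C(\Gamma)$. This proves
necessity.

Conversely, describe $Q$ by $(h,v)$ and $\kappa$, and extend $\kappa$
to $\Gamma^+$. Choose an open cover $Z_0\to X\subset\Gamma^+$ and
$h_0\in\I^1(Z_0)$ with $dh_0=g$. Put $Z=Z_0\circ Y$, with the product
$(z,y)y'=(z,yy')$, and set
$$
h(z,y)=h_0(z)+h(y)-\mu(z,y),\qquad
v((z,y),y')=v(y,y')-\alpha(z,y,y').
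$$
The equations $d\mu=\delta g$ and $d\alpha=-\delta\mu$ show that
\eqref{eq:hv} holds on $Y\sqcup Z$, so $Q$ extends to $\Gamma^+$. The
equation $\delta\alpha=0$ shows that
$(\alpha-\delta v)((z,y),y',y'')=(\alpha-\delta v)(y,y',y'')$, which
vanishes if $Q$ is strict.
\end{proof}

\section{Gluing Laws for Associative Covers}
\label{sec:gluing}

Fix $c\in H^3(\Gamma,X;\cstar)$ and a cocycle $\kappa$ representing it.

\begin{definition}
An \emph{associative cover} of $\Gamma$ is a surjective local
diffeomorphism $Y\to\Gamma$, with $Y$ Hausdorff and second countable,
together with a smooth associative product covering that of $\Gamma$.
A \emph{primitive} on $Y$ is a pair $T=(h,v)$ with $DT=\kappa$. If
there is one, we say that $Y$ \emph{kills} $c$. Two primitives are
\emph{isomorphic} if their difference is $Du$ for some $u\in\I^0(Y)$.
\end{definition}

By Proposition~\ref{prop:presentation}, $c$ has a strict \'etale
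representative if and only if it is killed by an associative cover.
We define associative covers of an associative cover in the same way.
All open covers will be countable. We need a standard fact about them.

\begin{lemma}
\label{lem:refine}
Let $\{O_i\}$ be an open cover of a second countable paracompact
Hausdorff space, and let $\mathcal U_{ij}$ be an open cover of
$O_i\cap O_j$ for all $i,j$. There is an open cover by sets
$W_k\subset O_{i(k)}$ such that each non-empty $W_k\cap W_l$ lies in a
member of $\mathcal U_{i(k)i(l)}$.
\end{lemma}

\begin{proof}
We may suppose that $\{O_i\}$ is locally finite. Shrink it to a cover
$\{O_i'\}$ with closures $C_i\subset O_i$. Each point $z$ has a
neighbourhood $N_z$ which misses every $C_i$ not containing $z$, and
which lies in a member of $\mathcal U_{ij}$ whenever $z\in C_i\cap C_j$.
Take $\{W_k\}$ to refine $\{O_i'\}$ and to star-refine $\{N_z\}$.
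\end{proof}

For an open cover $\{V_i\}$ of $X$, put $V=\coprod V_i$. Let
$\Gamma[V]\rightrightarrows V$ be the groupoid of triples
$(i,\gamma,j)$ with $t(\gamma)\in V_i$ and $s(\gamma)\in V_j$. It has
the same orbit space and isotropy groups as $\Gamma$, and it is proper
if $\Gamma$ is. Our first gluing law allows us to replace $\Gamma$ by
$\Gamma[V]$.

\begin{lemma}
\label{lem:objects}
If the pullback of $c$ to $\Gamma[V]$ is killed by an associative cover
of $\Gamma[V]$, then $c$ is killed by an associative cover of $\Gamma$.
\end{lemma}

\begin{proof}
Take $\kappa$ normalised, so that its components vanish when any
argument is an identity arrow. Let $Y\to\Gamma[V]$ carry a primitive
$(h,v)$. By Lemma~\ref{lem:refine} we can refine $V$, pulling back
$Y$, so that $V$ is a good cover and each map $x\mapsto(i,1_x,j)$ has
a smooth lift $\ell_{ij}\colon V_i\cap V_j\to Y$. The cochain
$h(\ell_{ij})$ is closed, since $g$ vanishes on identities. As the
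cover is good, $h(\ell_{ij})=dw_{ij}$ for some $w_{ij}$.

Now regard $Y$ as lying over $\Gamma$. If $y$ has source $x\in V_i$ and
$y'$ has target $x\in V_j$, put $\ell=\ell_{ij}(x)$ and
$$
y*y'=y\ell y',\qquad v_*(y,y')=v(y,\ell)+v(y\ell,y')-w_{ij}(x).
$$
The product $*$ is associative and covers the product of $\Gamma$. Let
$\delta_*$ be its simplicial differential. Then
$$
\delta_*h-dv_*=\mu(y,\ell)+\mu(y\ell,y')=\mu(y,y').
$$
If $\ell'$ is the element inserted between $y'$ and $y''$, the terms
$w_{ij}$ cancel in $\delta_*v_*$, and the remaining terms give
$$
\delta_*v_*(y,y',y'')=\delta v(y\ell,y',\ell')
+\delta v(y\ell,y'\ell',y'')=0+\alpha(y,y',y'').
$$
So $(h,v_*)$ is a primitive for the new product.
\end{proof}

For the rest of this section $\Gamma$ is proper. We write $Y|_O$ for
the part of $Y$ over an invariant open set $O\subset X$. The second
law extends covers which are only given locally.

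\begin{lemma}
\label{lem:extend}
Let $Y$ be an associative cover of $\Gamma$. Let $\{U_j\}$ be a locally
finite family of invariant open sets, and let $N_j$ be invariant open
sets with $\overline{N_j}\subset U_j$. Given associative covers
$Y_j\to Y|_{U_j}$, there is an associative cover $Y'\to Y$ whose
restriction to each $N_j$ factors through a homomorphism to $Y_j$.
\end{lemma}

\begin{proof}
Put $\hat Y_j=Y_j\sqcup Y|_{X\setminus\overline{N_j}}$. Multiply two
elements of $Y_j$ in $Y_j$. In every other case project both factors
to $Y$ and place their product in the second summand. This is possible
because composable elements lie over the same orbit. The result is an
associative cover of $Y$ which equals $Y_j$ over $N_j$ and equals $Y$
outside $U_j$. Let $Y'$ be the fibre product of all the $\hat Y_j$
over $Y$. Locally only finitely many factors differ from $Y$, so $Y'$
is an associative cover.
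\end{proof}

The third law glues primitives. It requires no compatibility on triple
intersections.

\begin{lemma}
\label{lem:glue}
Let $Y$ be an associative cover, $\{W_i\}$ an invariant open cover of
$X$, and $T_i$ a primitive on $Y|_{W_i}$. Suppose that $T_i$ and $T_j$
are isomorphic over an invariant neighbourhood of each point of
$W_i\cap W_j$. Then $c$ is killed by an associative cover.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:refine}, applied to the orbit space, we may assume
that $T_j-T_i=Du_{ij}$ over the whole of $W_i\cap W_j$. Write
$T_i=(h_i,v_i)$. For a non-empty word $w=(i_1,\ldots,i_n)$ put
$W_w=W_{i_1}\cap\cdots\cap W_{i_n}$. Then
$$
Y'=\coprod_w Y|_{W_w},\qquad (w,y)(w',y')=(ww',yy'),
$$
is an associative cover. If $w'$ has first letter $i_{n+1}$, put
$U_{w,w'}=\sum_{k=1}^n u_{i_ki_{k+1}}$. This is defined over $W_{ww'}$
and satisfies
$$
DU_{w,w'}=T_{i_{n+1}}-T_{i_1},\quad
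U_{ww',w''}=U_{w,w'}+U_{w',w''},\quad U_{w,w'w''}=U_{w,w'}.
$$
Define
$$
h(w,y)=h_{i_1}(y),\qquad
v((w,y),(w',y'))=v_{i_1}(y,y')+U_{w,w'}(y').
$$
Then $dh=g$, and the three identities above give
\begin{align*}
\delta h-dv&=\mu+(h_{i_{n+1}}-h_{i_1}-dU_{w,w'})(y')=\mu,\\
\delta v&=\alpha+(v_{i_{n+1}}-v_{i_1}-\delta U_{w,w'})(y',y'')=\alpha.
\end{align*}
So $(h,v)$ is a primitive on $Y'$.
\end{proof}

\section{Strict \'Etale Models}
\label{sec:models}

We begin with groups. Let $G$ be a Lie group with identity component
$G_0$, and let $G'\to G$ be a surjective covering homomorphism. Choose
one element in each component of $G'$, and let $\Phi$ be the free group
on these elements. It acts by conjugation on the universal cover
$\widetilde G_0$. We obtain a surjective covering homomorphism
$$
H=\widetilde G_0\rtimes\Phi\longrightarrow G'.
$$
Since $\pi_2$ of a Lie group vanishes, $B\widetilde G_0$ is
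$3$-connected. Moreover $B\Phi$ has the homotopy type of a graph. The
spectral sequence of $BH\to B\Phi$ therefore gives
\begin{equation}
\label{eq:H}
H^2(BH;\Lambda)=H^3(BH;\Lambda)=0,\qquad
H^4(BH;\Z)\hookrightarrow\mathrm{Hom}(\pi_4(BG),\Z)
\end{equation}
for every system of local coefficients $\Lambda$. For a torus the next
lemma follows from Ganter's construction \cite{Gan}.

\begin{lemma}
\label{lem:group}
Let $G$ be compact, and suppose that
$c\in H^3(G;\cstar)=H^4(BG;\Z)$ vanishes on $\pi_4(BG)$. Then $c$ pulls
back to zero in $H^3(H;\cstar)$.
\end{lemma}

\begin{proof}
By \eqref{eq:H} and the exponential sequence, $H^3(H;\cstar)$ is an
extension of a torsion-free group by the vector space $H^3(H;\C)$. So
it is torsion-free, and it is enough to treat a non-zero multiple of
$c$.

Let $\Lambda=H^2(BG_0;\Z)$, a lattice with an action of the finite
group $\pi=\pi_0(G)$. The ring $H^*(BG_0;\Q)$ is polynomial, and its
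indecomposables are dual to the rational homotopy groups. Hence the
restriction of $c$ to $BG_0$ is rationally given by an invariant
symmetric tensor in $\Lambda_\Q\otimes\Lambda_\Q$. For any rational
representation $E$ of $\pi$ we have
$H^*(BG;E)=(H^*(BG_0;\Q)\otimes E)^\pi$. The tensor therefore defines a
class in $H^2(BG;\Lambda_\Q)$, the identity of $\Lambda$ defines a
class in $H^2(BG;\Lambda_\Q^*)$, and their cup product is the rational
image of $c$. Clearing denominators and torsion, we find $N\geq1$ with
$$
Nc=\lambda\cup\lambda',\qquad \lambda\in H^2(BG;\Lambda^*),\quad
\lambda'\in H^2(BG;\Lambda).
$$
By (P1), $\lambda'$ is the image of some
$\xi\in H^1(G;\Lambda\otimes\cstar)$ under the connecting homomorphism.
Cup products commute with connecting homomorphisms up to sign, so
$Nc=\pm\lambda\cup\xi$ in $H^3(G;\cstar)$. By \eqref{eq:H}, $\lambda$
pulls back to zero on $H$.
\end{proof}

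From now on let $\Gamma$ be proper, and suppose that
$c\in H^4(B\Gamma,X;\Z)$ vanishes on $\pi_4(BG_x)$ for every $x$. By a
\emph{covering} of a Lie groupoid we mean a Lie groupoid $E$ with the
same objects, together with a functor to the given groupoid which is
the identity on objects and a surjective covering map on arrows.
Coverings are associative covers, and they are closed under
composition and finite fibre products. Call $E\rightrightarrows V$
\emph{simple} if
$$
\exp\colon H^2(E,V;\C)\to H^2(E,V;\cstar)
$$
is bijective. The group on the left is computed by smooth cochains, so
it is a module over the smooth invariant functions. On a simple
covering we can therefore average primitives by a partition of unity.

\begin{lemma}
\label{lem:local}
Let $E$ be a covering of $\Gamma|_O$, where $O$ is an invariant open
neighbourhood of $x$. After shrinking $O$, there are an open cover $V$
of $O$ and a simple covering $E'\to E[V]$ which kills $c$.
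\end{lemma}

\begin{proof}
Choose a ball $S\subset O$ as in (P2), and replace $O$ by the union of
the orbits which meet $S$. Let $G=G_x$, and let $G'$ be the isotropy
group of $E$ at $x$. As $S$ is contractible, the covering space $E|_S$
of $G\times S$ is $G'\times S$. Its product agrees with that of
$G'\ltimes S$ over $x$, and hence everywhere by uniqueness of lifts.

By transversality there are a good cover $V$ of $O$ and smooth maps
$\sigma_i\colon V_i\to E$ such that $\sigma_i(x')$ is an arrow from
$x'$ to a point of $S$. Then $(i,y,j)\mapsto\sigma_iy\sigma_j^{-1}$ is
a Morita equivalence $E[V]\to G'\ltimes S$, and it covers a Morita
equivalence $\Gamma|_O[V]\to G\ltimes S$. Put $E'=E[V]\times_{G'}H$,
with $H$ as above. This covering is Morita equivalent to $H\ltimes S$,
so $BE'\simeq BH$. By \eqref{eq:H}, and since the $V_i$ are
contractible, $H^2(BE',V;\Z)=H^3(BE',V;\Z)=0$. Thus $E'$ is simple.

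The functor $\Gamma|_O[V]\to G$ is a weak equivalence on classifying
spaces and an isomorphism on the isotropy groups over $x$. By
\eqref{eq:integral}, the image of $c$ in $H^3(\Gamma|_O[V];\cstar)$ is
therefore pulled back from a class on $G$ which vanishes on
$\pi_4(BG)$. It dies in $H^3(E';\cstar)$ by Lemma~\ref{lem:group}.
Since $H^2(V;\cstar)=0$, the class $c$ also dies in $H^3(E',V;\cstar)$.
\end{proof}

Primitives obtained near different orbits need not be isomorphic where
they overlap. We correct this by averaging, and then glue.

\begin{proposition}
\label{prop:existence}
The class $c$ is killed by an associative cover of $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:objects} we may replace $\Gamma$ by $\Gamma[V]$ a
finite number of times, pulling back whatever has been constructed so
far. We apply the following procedure three times.

Suppose we have an associative cover $Y$ and, for each $x$, an
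invariant open neighbourhood $O_x$, a covering $E_x$ of
$\Gamma|_{O_x}$, and a homomorphism $Y|_{O_x}\to E_x$ over $\Gamma$.
Lemma~\ref{lem:local} gives a simple covering $E_x'\to E_x[V_x]$ over
some $O_x'\subset O_x$. Choose locally finite invariant open covers
$\{N_j\}$ and $\{U_j\}$ of $X$, and points $x_j$, with
$\overline{N_j}\subset U_j$ and $\overline{U_j}\subset O'_{x_j}$. By
local finiteness there is an open cover $V$ of $X$ such that each
member which meets $U_j$ lies in a member of $V_{x_j}$. Replace
$\Gamma$ by $\Gamma[V]$. Then $E'_{x_j}$ pulls back to a covering $Y_j$
of $E_{x_j}|_{U_j}$. Apply Lemma~\ref{lem:extend} to the covers
$Y\times_{E_{x_j}}Y_j$. We obtain an associative cover $Y'\to Y$ and
homomorphisms $Y'|_{N_j}\to Y_j$ which lift $Y\to E_{x_j}$. Any
primitive on $E'_{x_j}$, and any relation between cohomology classes
there, pulls back to $Y_j$ and to $Y'|_{N_j}$.

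\emph{Step 1.} Start with $Y=E_x=\Gamma$. The procedure gives a cover
$\{N_i\}$, coverings $Y_i$ carrying primitives $T_i$, and an
associative cover $Y^1$ which maps to $Y_i$ over $N_i$. Choose a smooth
invariant partition of unity $\{\rho_i\}$ subordinate to $\{N_i\}$. Let
$I(x)$ be the finite set of $i$ with $x\in\mathrm{supp}\,\rho_i$, and
let $Y_{I(x)}$ be the fibre product over $\Gamma$ of the $Y_i$ with
$i\in I(x)$.

\emph{Step 2.} Choose $O_x\subset\bigcap_{i\in I(x)}N_i$ so that it
misses the supports of the other $\rho_i$. Apply the procedure to $Y^1$
and $E_x=Y_{I(x)}$. On the simple covering $E_x'$ there are unique
classes $\omega_{ik}$ with
$$
[T_k-T_i]=\exp\omega_{ik},\qquad i,k\in I(x).
$$
By uniqueness $\omega_{ik}+\omega_{kl}=\omega_{il}$. Since
$\sum_k\rho_k=1$, there is therefore a primitive $T'$ on $E_x'$ such
that
\begin{equation}
\label{eq:average}
[T'-T_i]=\exp\Bigl(\sum_k\rho_k\,\omega_{ik}\Bigr)
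\qquad\text{for all } i\in I(x).
\end{equation}
We obtain a cover $\{N_j'\}$, coverings $Y_j'\to Y_{I(x_j)}$, and an
associative cover $Y^2\to Y^1$ which maps to $Y_j'$ over $N_j'$. Each
$Y_j'$ carries a primitive $T_j'$ and logarithms $\omega^j_{ik}$ of the
classes $[T_k-T_i]$, and these satisfy \eqref{eq:average}.

\emph{Step 3.} Shrink $\{N_j'\}$ to an invariant open cover $\{W_j\}$
with $\overline{W_j}\subset N_j'$. Let $J(x)$ be the finite set of $j$
with $x\in\overline{W_j}$. For such $j$ we have $I(x)\subset I(x_j)$.
Choose a new $O_x\subset\bigcap_{j\in J(x)}N_j'$ which misses the other
$W_j$, and misses $\mathrm{supp}\,\rho_i$ for $i\notin I(x)$. Let $E_x$
be the fibre product over $Y_{I(x)}$ of the $Y_j'$ with $j\in J(x)$.
The composites $Y^2\to Y_j'\to Y_{I(x)}$ all equal
$Y^2\to Y^1\to Y_{I(x)}$, so $Y^2|_{O_x}$ maps to $E_x$. Apply the
procedure once more, to obtain $Y^3\to Y^2$.

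On the simple covering $E_x'$ logarithms are unique. So for
$i,k\in I(x)$ the pullback of $\omega^j_{ik}$ does not depend on
$j\in J(x)$. By \eqref{eq:average} the primitives $T_j'$ with
$j\in J(x)$ are all isomorphic on $E_x'$. It follows that the
primitives $T_j'$ on $Y^3|_{W_j}$ are locally isomorphic on overlaps,
and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{The Obstruction to Finite Dimensionality}
\label{sec:obstruction}

The obstruction comes from the fact that no power of the generator of
$H^2(\Omega S^3;\Q)$ is zero. We use this in the following form, where
$CK$ denotes the cone on $K$.

\begin{lemma}
\label{lem:powers}
Let $p\colon Y\to N$ be continuous, and let $\omega\in H^3(N;\Q)$
satisfy $p^*\omega=0$. Let $f\colon(S^3,*)\to(N,n_0)$ satisfy
$f^*\omega\neq0$. Suppose that $f\circ F$ lifts to $Y$ for every finite
complex $K$ and every map $F\colon CK\to S^3$ taking the vertex to $*$.
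Then the fibre $Y_0=p^{-1}(n_0)$ has $H^{2n}(Y_0;\Q)\neq0$ for all $n$.
\end{lemma}

\begin{proof}
Regard $\omega$ as a class in $H^3(N,n_0;\Q)$. Its pullback to
$H^3(Y,Y_0;\Q)$ vanishes in $H^3(Y;\Q)$, so it is the coboundary of
some $\beta\in H^2(Y_0;\Q)$.

Let $K=(S^2)^n$. Map $K$ to $\Omega S^3$ by taking the loop product of
$n$ copies of the standard map $S^2\to\Omega S^3$. The adjoint is a map
$F\colon(CK,K)\to(S^3,*)$ which has degree $\pm1$ on the cone over each
factor $S^2$. A lift of $f\circ F$ is a map of pairs
$\tilde F\colon(CK,K)\to(Y,Y_0)$. By naturality of the coboundary,
$\tilde F^*\beta=\sum_i\epsilon_ix_i$, where the $x_i$ are the standard
generators of $H^2(K;\Q)$ and
$\epsilon_i=\pm\langle f^*\omega,[S^3]\rangle\neq0$. Hence
$$
\tilde F^*(\beta^n)=n!\,\epsilon_1\cdots\epsilon_n\,x_1\cdots x_n\neq0.
$$
So $\beta^n\neq0$.
\end{proof}

A submersion need not have this lifting property. A product on $Y$
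supplies it, even when the product is not associative.

\begin{proposition}
\label{prop:obstruction}
Let $\Gamma$ be a Lie groupoid, and let $p\colon Y\to\Gamma$ be a
surjective submersion with a product covering that of $\Gamma$. Let
$\omega\in H^3(\Gamma;\Q)$ satisfy $p^*\omega=0$, and let
$f\colon(S^3,*)\to(s^{-1}(x),1_x)$ satisfy $f^*\omega\neq0$. Suppose
that $p$ has a section $\sigma$ over an open set containing the
identity arrows at all points of $t(f(S^3))$. Then $p^{-1}(1_x)$ has
non-zero rational cohomology in every even degree. In particular $Y$ is
not finite-dimensional.
\end{proposition}

\begin{proof}
Given $F$ as in Lemma~\ref{lem:powers}, write $f\circ F$ as a map
$\gamma\colon K\times[0,1]\to s^{-1}(x)$ with $\gamma(\xi,0)=1_x$. By
compactness, if $l$ is large then all the arrows
$$
\gamma_j(\xi,r)=\gamma(\xi,jr/l)\,\gamma(\xi,(j-1)r/l)^{-1},
\qquad 1\leq j\leq l,
$$
lie in the domain of $\sigma$. We have $\gamma=\gamma_l\cdots\gamma_1$.
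So the product $\sigma(\gamma_l)\cdots\sigma(\gamma_1)$, with any fixed
bracketing, lifts $\gamma$. At $r=0$ it does not depend on $\xi$, so it
is defined on $CK$. Now apply Lemma~\ref{lem:powers}.
\end{proof}

We can now assemble the main result.

\begin{theorem}
\label{thm:main}
Let $\Gamma\rightrightarrows X$ be a proper Lie groupoid. The four
class is a bijection from the set of equivalence classes of simplicial
bundle gerbes on $\Gamma$ to $H^4(B\Gamma,X;\Z)$. The trivial
simplicial bundle gerbes are those whose class vanishes in
$H^4(B\Gamma;\Z)$. For $c\in H^4(B\Gamma,X;\Z)$ the following are
equivalent.
\begin{enumerate}
\item $c$ has a finite-dimensional representative.
\item $c$ has a strict \'etale representative.
\item For every $x\in X$, the restriction of $c$ to $BG_x$ vanishes on
$\pi_4(BG_x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions follow from Theorems~\ref{thm:classification}
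and~\ref{thm:trivial} and from \eqref{eq:integral}. By
Propositions~\ref{prop:existence} and~\ref{prop:presentation}, (3)
implies (2). Clearly (2) implies (1).

Suppose that $Q$ represents $c$ and that (3) fails at $x$. The
restriction of $DD(Q)$ to $G_x$ is, up to sign, the image of $c$ under
$H^4(BG_x;\Z)\to H^4(\Sigma G_x;\Z)=H^3(G_x;\Z)$. The composite
$\pi_3(G_x)\to\pi_4(\Sigma G_x)\to\pi_4(BG_x)$ is an isomorphism, so
$f^*DD(Q)\neq0$ for some based map $f\colon S^3\to G_x$. Here
$t(f(S^3))=\{x\}$, and $Y\to\Gamma$ has a section near $1_x$. By
Proposition~\ref{prop:obstruction}, $Q$ is not finite-dimensional.
\end{proof}

\section{The First Pontryagin Class and the String 2-Group}
\label{sec:pontryagin}

Let $\pi\colon X\to M$ be a surjective submersion of finite-dimensional
manifolds. The groupoid $X^{[2]}$ is proper, has trivial isotropy, and
has classifying space equivalent to $M$. Write $H^4(M,X;\Z)$ for the
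relative cohomology of $\pi$. Theorem~\ref{thm:main} and the exact
sequence of $\pi$ give the following.

\begin{corollary}
\label{cor:b2g}
Bundle $2$-gerbes on $\pi\colon X\to M$ are classified up to
equivalence by $H^4(M,X;\Z)$. Each of them is equivalent to a strict
bundle $2$-gerbe $(Q,Y,X,M)$ in which $Y\to X^{[2]}$ is a local
diffeomorphism. A class in $H^4(M;\Z)$ comes from such a bundle
$2$-gerbe if and only if its pullback to $X$ is zero.
\end{corollary}

Let $G$ be compact, simple and simply connected, and let $P\to M$ be a
principal $G$ bundle. The Pontryagin bundle $2$-gerbe of
\cite[Section 9]{Ste} is pulled back along the difference map
$\tau\colon P^{[2]}\to G$. Its class in $H^4(M,P;\Z)$ is
$\tau^*\lambda$, where $\lambda$ generates $H^4(BG;\Z)$. By
Corollary~\ref{cor:b2g} this class has a strict representative on $P$
itself with
$$
\dim Y=\dim M+2\dim G.
$$
No smaller value is possible, because $Y\to P^{[2]}$ is a submersion.
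Such a model cannot be obtained by pulling back a finite-dimensional
one from $G$, as we now see.

Simplicial bundle gerbes on a group $G$, with $U(1)$ coefficients,
present central extensions of $G$ by $[*/U(1)]$; see \cite{Wal}. For
compact $G$ these extensions are classified by $H^4(BG;\Z)$ \cite{SP}.

\begin{corollary}
\label{cor:string}
Let $G$ be any compact Lie group and let $c\in H^4(BG;\Z)$. The
following conditions on the central extension with class $c$ are
equivalent.
\begin{enumerate}
\item It is presented by a finite-dimensional Lie groupoid on which
the multiplication is a smooth functor.
\item It is presented by a finite-dimensional strict Lie $2$-group.
\item $c$ vanishes on $\pi_4(BG)$.
\end{enumerate}
In particular the string $2$-group has no finite-dimensional model as
a Lie $2$-group in the sense of \cite{BL}.
\end{corollary}

\begin{proof}
In case (1), the manifold of objects $Y$ maps to $G$ by a surjective
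submersion. It has a product covering that of $G$, and the
Dixmier--Douady class of the extension vanishes on it. So (3) follows
from Proposition~\ref{prop:obstruction}, as in the proof of
Theorem~\ref{thm:main}.

Given (3), Lemma~\ref{lem:group} with $G'=G$ provides a strict
representative $(Q,H,G)$ in which $H$ is a Lie group. The associative
product $\hat m$ makes $Q$ a central extension of the Lie group
$H^{[2]}$. It commutes with the bundle gerbe product, so
$Q\rightrightarrows H$ is a strict Lie $2$-group. This gives (2), which
implies (1).
\end{proof}

A multiplication functor on a \v{C}ech presentation of the string
$2$-group is proposed in \cite[Section 4.4]{DS}.
Corollary~\ref{cor:string} shows that such a functor cannot be smooth.

\section{Identities and Non-Proper Groupoids}
\label{sec:sharp}

Definition~\ref{def:sbg} does not ask for identity $1$-arrows which
vary smoothly, and this matters. Say that $Q$ has \emph{smooth
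identities} if $Y\to\Gamma$ has a smooth section over the submanifold
$X$ of identity arrows.

\begin{proposition}
\label{prop:identities}
Let $\Gamma$ be a Lie groupoid. If $c\in H^3(\Gamma,X;\cstar)$ has a
finite-dimensional representative with smooth identities, then its
Dixmier--Douady class vanishes on $\pi_3(s^{-1}(x),1_x)$ for all $x$.
The converse holds if $s$ is a fibre bundle whose fibres are connected
and have $\pi_2=0$.
\end{proposition}

\begin{proof}
A section of a submersion over a closed submanifold extends to a
neighbourhood. So the first assertion follows from
Proposition~\ref{prop:obstruction}.

For the converse, let $Y$ be the covering of $\Gamma$ whose source
fibres are the universal covers of those of $\Gamma$
\cite[Section 6.3]{MM}. Then $s\colon Y\to X$ is a bundle with
$2$-connected fibres. By hypothesis $[g]\in H^3(Y;\Z)$ vanishes on
these fibres, so it is pulled back from $X$. It also vanishes on the
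identities, since $\delta[g]=0$. Hence we can solve $dh=g$ on $Y$.

The cochain $\delta h-\mu$ on $Y\circ Y$ is closed. The map
$(y,y')\mapsto s(y)$ is again a bundle with $2$-connected fibres, so
$\delta h-\mu=e(s(y))+dv$ for some $v$ and some closed $e\in\I^1(X)$.
Since $\delta(s^*e)(y,y')=e(s(y))$, the pair $(h-s^*e,v)$ satisfies
\eqref{eq:hv}.
\end{proof}

The source fibres of $P^{[2]}$ are copies of $G$, and the
Dixmier--Douady class of $\tau^*\lambda$ restricts to a generator of
$H^3(G;\Z)$ on each of them. So no finite-dimensional model of the
Pontryagin bundle $2$-gerbe on $P$ has smooth identities. In particular
the strict models of Corollary~\ref{cor:b2g} cannot in general be
improved to Lie $2$-groupoids with manifold of objects $X$.

Finally we consider properness. For groups, the equivalence of (1) and
(3) in Theorem~\ref{thm:main} does not need it.

\begin{proposition}
Let $G$ be any Lie group. A class $c\in H^3(G;\cstar)$ has a
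finite-dimensional representative if and only if its Dixmier--Douady
class vanishes on $\pi_3(G)$. It then has an \'etale representative.
\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:obstruction}. If the
condition holds, then $c$ vanishes in $H^4(BH;\Z)$ by \eqref{eq:H}, so
its pullback to $H$ comes from $H^3(H;\C)$. Hence
$\kappa-D(h,v)=(0,0,\alpha')$ on $H$ for some $h$, $v$ and $\alpha'$.
This gives \eqref{eq:hv}.
\end{proof}

For groupoids in general the isotropy groups do not decide the
question, and we do not have a criterion which does.

\begin{example}
Let $r\colon B\to\R$ be the bundle of Lie groups which deforms $SU(2)$
to its Lie algebra. Its fibre is $SU(2)$ for $r\neq0$ and the vector
group $\mathfrak{su}(2)$ for $r=0$, with charts
$(\xi,r)\mapsto(\exp r\xi,r)$ near $r=0$. The map
$\phi\colon B\to SU(2)$ which is the identity for $r\neq0$ and trivial
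for $r=0$ is smooth. Put
$$
\Gamma=\{(b,z)\in B\times\C^2 : r(b)=|z|^2\},\qquad
s(b,z)=z,\quad t(b,z)=\phi(b)z.
$$
This is a Lie groupoid over $\C^2$. Its isotropy groups are trivial for
$z\neq0$ and $\R^3$ for $z=0$, so they are all contractible.

Let $c$ be the pullback by $\phi$ of a generator of
$H^3(SU(2);\cstar)$. In any representative of $c$, the map
$Y\to\Gamma$ has a section near $1_0$. For small $z\neq0$ the domain of
this section contains the identities at all points of the orbit of $z$.
Moreover $s^{-1}(z)=SU(2)$, and the Dixmier--Douady class restricts to
a generator there. By Proposition~\ref{prop:obstruction}, $c$ has no
finite-dimensional representative.
\end{example}

\end{document}
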